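# A short proof of μ = τ for matrix singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goryunov proved that the singular Milnor number of a matrix family equals its SL-Tjurina number for the Damon–Pike families, for the families attached to boundary singularities, and for all known simple families. He computed the two numbers separately. We prove the equality directly: the Tjurina module is presented by the equations of a critical point of the determinant, and in each case its length is the multiplicity of $s$ equations in $s$ unknowns. A convexity argument then gives his description of the vanishing cycles and of the complex link of the discriminant. The same presentation gives a counterexample to his general μ = τ conjecture.

## 1. The theorem

### Notation

Let $V$ be the space of square, symmetric or skew-symmetric complex $n\times n$ matrices, and let $N=\dim V$.

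- In the first two cases put $f=\det$, $d=n$ and $\varepsilon=1$.
- In the skew case put $f=\operatorname{Pf}$, $d=n/2$ and $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

Every element of $V$ is then a $d\times d$ array of blocks, whose diagonal blocks are multiples $m_1\varepsilon,\dots,m_d\varepsilon$ of $\varepsilon$. The function $t=\sum m_i$ is the trace, or the skew trace. We assume $d\ge2$, since $d=1$ is the classical theory of functions. Put $\Delta=f^{-1}(0)$.

Let $M:(\mathbb C^s,0)\to V$ be holomorphic. Its *Tjurina module* $T_p(M)$ at a point $p$ is the quotient of $V\otimes\mathcal O_p$ by the submodule generated by the partial derivatives $\partial_iM$ and by
$$\xi M,\ M\xi\quad\text{(square case)},\qquad \xi M+M\xi^{\top}\quad\text{(other cases)},$$
where $\xi$ runs over the traceless matrices. Put $\tau_p(M)=\dim T_p(M)$. The SL-Tjurina number is $\tau(M)=\tau_0(M)$.

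Suppose $\tau(M)<\infty$. Take a small ball $U$ about $0$, and a sufficiently small perturbation $M'$ of $M$ that is transverse to the strata of $\Delta$ given by rank. The *singular Milnor fibre* is $U\cap M'^{-1}(\Delta)$. Its homotopy type does not depend on these choices. The following standard fact defines the *singular Milnor number* $\mu_\Delta(M)$.

> **Lê–Siersma [L, S].** The singular Milnor fibre is homotopy equivalent to a wedge of $(s-1)$-spheres. Their number $\mu_\Delta(M)$ is the sum of the Milnor numbers of $f\circ M'$ at its critical points in $U$ outside its zero level.

### The families

**Boundary families.** Let $h(x_2,z_1,\dots,z_r)$ be a function germ with $h(0)=0$. The source coordinates are the $N-d$ independent entries of the off-diagonal blocks of $M$, together with $x_2,\dots,x_d$ and $z_1,\dots,z_r$. Thus $s=N-1+r$. The diagonal blocks of $M$ are
$$\bigl(h(x_2,z)-x_3-\dots-x_d\bigr)\varepsilon,\quad x_2\varepsilon,\quad\dots,\quad x_d\varepsilon .$$
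The *Damon–Pike families* are those with $h=g(z)-x_2$.

**Exceptional families.** These are the four-parameter symmetric families $\mathrm I_{k+1}$ ($k\ge1$), $\mathrm{II}_4$, $\mathrm{II}_5$, $\mathrm{II}_6$:
$$
\begin{pmatrix}x&0&z\\0&y+x^k&w\\z&w&y\end{pmatrix},\quad
\begin{pmatrix}x&w^2&y\\w^2&y&z\\y&z&w\end{pmatrix},\quad
\begin{pmatrix}x&0&y+w^2\\0&y&z\\y+w^2&z&w\end{pmatrix},\quad
\begin{pmatrix}x&w^3&y\\w^3&y&z\\y&z&w\end{pmatrix},
$$
and the seven-parameter square families obtained by adding to them the general skew-symmetric $3\times3$ matrix.

The list of simple singularities in [G, Theorem 3.7] is due to Bruce, Bruce–Tari and Haslinger [B, BT, H]. It consists of certain boundary families and the exceptional families. We use this classification only to say which families are simple.

**Theorem (Goryunov).** *Assume $\tau(M)<\infty$, as holds for every simple singularity.*

**(a)** *For a boundary family, $\mu_\Delta(M)=\tau(M)=\dim Q_h$, where*
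$$Q_h=\mathbb C\{x_2,z\}\big/\bigl(h_{z_1},\dots,h_{z_r},\ h+(d-1)x_2h_{x_2}\bigr).$$
*For a Damon–Pike family this number is the Milnor number $\mu(g)$.*

**(b)** *For an exceptional family, $\mu_\Delta(M)=\tau(M)$. Hence the equality holds for all the simple singularities in the list.*

**(c)** *For $g=-\sum z_j^2$ and small $\lambda>0$, the singular Milnor fibre is the part near the origin of*
$$W=\{(Y,z)\in\Delta\times\mathbb C^r:\ t(Y)=\lambda-\textstyle\sum z_j^2\}.$$
*Let $E=\operatorname{diag}(\varepsilon,\dots,\varepsilon)$. Let $S\subset W$ be the set where $z$ is real and $YE^{-1}$ is Hermitian and positive semidefinite. Then $S$ is a topological $(s-1)$-sphere, and its inclusion in the fibre is a homotopy equivalence. In particular, for $r=0$, the complex link of $\Delta$ is homotopy equivalent to $S\cong S^{N-2}$.*

In the square, symmetric and skew cases, $YE^{-1}$ is Hermitian exactly when $Y$ is respectively Hermitian, real, or quaternionic in the sense of [G]. In the last case the eigenvalues of $YE^{-1}$ are the skew eigenvalues of $Y$. So $S$ is the sphere described in [G].

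### Previous work and what is new

Goryunov and Mond [GM] compared $\mu$ and $\tau$ when $f\circ M$ has an isolated singularity. Damon and Pike [DP] treated non-isolated singularities for matrices of small size, and conjectured the equality for the families named after them. The theorem above comprises Theorems 3.5 and 3.8, Corollary 6.3, Theorem 2.1 and Corollary 3.2 of [G]; see also the survey [FZ, §5]. Goryunov's proof is the only one I know. His further results, on Lyashko–Looijenga maps and monodromy, are not considered here.

The proof below is new and simplifies his in three ways.

1. In [G], $\mu_\Delta$ is found by solving for critical points. The number $\tau$ comes from separate tangent space calculations, which are omitted or taken from [B, BT]. Here one calculation, given in full, yields both.
2. For (b), [G] uses a table of miniversal deformations, two different reductions to odd functions, the Milnor numbers of $D_{2k+2},E_8,J_{10},E_{12}$, and a further reduction from square to symmetric matrices. Here one linear algebra argument covers all the families, and it uses only their linear parts.
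3. For (c), [G] uses three Hessian computations and a gradient flow. Here the retraction onto $S$ is explicit: take the real part and project radially.

Proving $\mu=\tau$ by showing that $\tau$ is conserved is a strategy of Damon and Mond [DM], also used in [GM]. The use of $M^{-1}$ at a critical point appears in [G, Remark 2.3].

Apart from the Lê–Siersma fact, which [G] also uses, we need only textbook material. The main item is *conservation of number* [GH, Ch. 5, §2]: when $s$ holomorphic equations in $s$ unknowns are perturbed, an isolated solution splits into finitely many solutions of the same total multiplicity.

## 2. The Tjurina module counts critical points

**Lemma 1.** *The module $T_p(M)$ is generated by the $N$ independent entries of an indeterminate matrix $B\in V$, with defining relations*
$$\operatorname{tr}(B\,\partial_iM)=0\qquad(1\le i\le s),\tag{1}$$
$$MB\ \text{ and }\ BM\ \text{ are scalar matrices}.\tag{2}$$

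Here (2) stands for the linear equations saying that the traceless parts vanish.

*Proof.* The trace form is nondegenerate on $V$. So $Y\mapsto\operatorname{tr}(BY)$ identifies $V\otimes\mathcal O_p$ with the module of linear forms in $B$. The generators $\partial_iM$ give (1).

In the square case the other generators give $\operatorname{tr}(\xi MB)$ and $\operatorname{tr}(\xi BM)$. In the other cases they give $2\operatorname{tr}(\xi MB)$, and $BM=(MB)^\top$. A matrix is orthogonal to all traceless $\xi$ exactly when it is scalar. ∎

Stabilisation $M\mapsto M\oplus\varepsilon$ changes neither $f\circ M$ nor $T_p(M)$. Indeed, (2) makes the new off-diagonal blocks of $B$ zero and determines the new diagonal block.

For a constant matrix $A\in V$, write $M_A=M+A$. The relations (1) do not depend on $A$.

**Lemma 2.** *Let $\tau(M)<\infty$. Suppose there are $s$ holomorphic functions $F_1,\dots,F_s$ near $0\in\mathbb C^s\times V$ such that, for all small $p$ and $A$,*
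$$\tau_p(M_A)=\dim\mathcal O_p\big/\bigl(F_1(\cdot,A),\dots,F_s(\cdot,A)\bigr).\tag{3}$$
*Then $\mu_\Delta(M)=\tau(M)$.*

*Proof.* By conservation of number, $\tau(M)=\sum_{p\in U}\tau_p(M_A)$ for small $A$. By Sard's theorem we may choose $A$ so that $M_A$ is transverse to the rank strata of $\Delta$.

Suppose $M_A(p)\in\Delta$. The SL-orbit of a degenerate matrix is its whole rank stratum, because a zero row and column of the normal form can be rescaled freely. By Nakayama's lemma, transversality at $p$ is therefore equivalent to $T_p(M_A)=0$.

Suppose $M_A(p)\notin\Delta$. Then (2) says that $B=cM_A^{-1}$ for a single generator $c$, and (1) becomes $c\,\partial_i\log\det M_A=0$. So $T_p(M_A)$ is the Jacobian algebra of $f\circ M_A$ at $p$.

The sum is therefore $\mu_\Delta(M)$, by Lê–Siersma. ∎

## 3. Proof of (a)

Write the diagonal blocks of $M_A$ as $m_i\varepsilon$, and those of $B$ as $b_i\varepsilon^{-1}$. The relations (1) say that the off-diagonal blocks of $B$ vanish and that
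$$b_2=-h_{x_2}b_1,\qquad b_3=\dots=b_d=b_1,\qquad h_{z_j}b_1=0 .$$
So $b_1$ generates $T_p(M_A)$.

For $i\ne j$, the $(i,j)$ blocks of $M_AB$ and $BM_A$ are $b_j(M_A)_{ij}\varepsilon^{-1}$ and $b_i\varepsilon^{-1}(M_A)_{ij}$. At least one of $b_i,b_j$ equals $b_1$. Hence (2) says that $b_1$ is killed by the off-diagonal blocks of $M_A$, and that all the $m_ib_i$ are equal.

Thus $T_p(M_A)$ is the quotient of $\mathcal O_p$ by the $N-d$ independent entries of the off-diagonal blocks of $M_A$ and by the functions
$$m_1+h_{x_2}m_2,\qquad m_1-m_i\quad(3\le i\le d),\qquad h_{z_j}\quad(1\le j\le r).\tag{4}$$
These are $(N-d)+(d-1)+r=s$ functions in all, so Lemma 2 gives $\mu_\Delta=\tau$.

For $A=0$, the equations eliminate the off-diagonal coordinates and give $m_1=x_3=\dots=x_d=-x_2h_{x_2}$. Substituting in $m_1=h-x_3-\dots-x_d$ leaves $h+(d-1)x_2h_{x_2}=0$. Hence $T_0(M)\cong Q_h$.

If $h=g(z)-x_2$, this last equation is $x_2=g/d$. So $Q_h$ is the Jacobian algebra of $g$. ∎

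## 4. Proof of (b)

Each exceptional family is an immersion with $s=N-2$. The orthogonal complement $P$ of the image of $dM_0$ under the trace form is therefore a pencil. Reading off the linear parts, we find that $P$ consists of the matrices
$$\begin{pmatrix}-\kappa u&v&0\\v&u&0\\0&0&-u\end{pmatrix}\ \text{ for type I},\qquad
\begin{pmatrix}0&v&u\\v&-2u&0\\u&0&0\end{pmatrix}\ \text{ for type II}.$$
Here $\kappa=1$ if $k=1$, and $\kappa=0$ otherwise. The square families have the same pencils, since a matrix orthogonal to all skew matrices is symmetric.

Both pencils contain an invertible matrix (take $u=v=1$), and neither contains a matrix of rank one. So (b) follows from the next statement.

**Proposition 3.** *Let $V$ be the space of symmetric or of square $3\times3$ matrices. Let $M:(\mathbb C^{N-2},0)\to V$ be an immersion with $\tau(M)<\infty$. If the pencil $P=(\operatorname{im}dM_0)^\perp$ contains an invertible matrix and no matrix of rank one, then $\mu_\Delta(M)=\tau(M)$.*

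*Proof.* Choose a holomorphic basis $B_1(x),B_2(x)$ of $(\operatorname{im}dM_x)^\perp$ near $x=0$, with $B_1$ invertible. The relations (1) say that $B=uB_1+vB_2$ for two generators $u,v$. Put
$$C=B_1^{-1}B_2,\qquad X=M_AB_1 .$$
Then $M_AB=X(uI+vC)$ and $BM_A=B_1(uI+vC)XB_1^{-1}$. So (2) says that
$$X(uI+vC)\ \text{ and }\ (uI+vC)X\ \text{ are scalar}.\tag{5}$$

The difference $v[X,C]$ of these two matrices is scalar and traceless, hence zero. Taking the commutator of the first matrix with $C$ then gives $u[X,C]=0$. Thus *the entries of $[X,C]$ annihilate $T_p(M_A)$.*

Since $P$ has no matrix of rank one, every eigenspace of $C(0)$ is a line. So the matrices commuting with $C(0)$ have basis $I,C(0),C(0)^2$. The matrices $I,C,C^2$ lie in the $N$-dimensional space $VB_1(x)$, because $C^jB_1^{-1}$ is symmetric when $B_1$ and $B_2$ are. Complete them to a holomorphic basis of this space by $Y_1,\dots,Y_{s-1}$, and write
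$$X=\alpha_0I+\alpha_1C+\alpha_2C^2+\sum_{i=1}^{s-1}F_iY_i .$$
The coefficients are holomorphic in $(x,A)$. The commutators $[Y_i,C]$ are linearly independent at $0$, hence nearby. So the entries of $[X,C]=\sum F_i[Y_i,C]$ generate the ideal $(F_1,\dots,F_{s-1})$.

It follows that $T_p(M_A)$ is a module over $R=\mathcal O_p/(F_1,\dots,F_{s-1})$. Over $R$, the matrix $X$ is a polynomial in $C$. By Cayley–Hamilton, both products in (5) then equal
$$\ell_0I+\ell_1C+\ell_2C^2,$$
where the $\ell_j$ are linear forms in $u,v$ with coefficients holomorphic in $(x,A)$. So (5) reduces to $\ell_1=\ell_2=0$. In other words,
$$T_p(M_A)=\operatorname{coker}\bigl(\Phi:R^2\to R^2\bigr),\qquad \Phi=\begin{pmatrix}a&b\\c&e\end{pmatrix},$$
where the columns of $\Phi$ are the coefficients of $\ell_1$ and $\ell_2$.

Put $F_s=\det\Phi$. It remains to check (3), which is the standard identity $\dim\operatorname{coker}\Phi=\dim R/(\det\Phi)$. Here is a proof.

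Both modules have support $\{F_1=\dots=F_s=0\}$, so we may assume that $p$ is an isolated point of this set. Then $R$ is the ring of a complete intersection curve, so its zero divisors are the functions vanishing identically on some branch. The function $F_s$ is not a zero divisor. After adding a generic constant multiple of the second column of $\Phi$ to the first, neither is $a$. Now
$$\Phi\begin{pmatrix}1&-b\\0&a\end{pmatrix}=\begin{pmatrix}a&0\\c&F_s\end{pmatrix}.$$
All three maps are injective, and colengths of injective maps add under composition. Hence
$$\dim\operatorname{coker}\Phi+\dim R/(a)=\dim R/(a)+\dim R/(F_s).$$
This proves (3), and Lemma 2 applies. ∎

## 5. Proof of (c)

Take $h=-\sum z_j^2-x_2$ and $A=\operatorname{diag}(\lambda\varepsilon,0,\dots,0)$. The map $(M_A,z)$ identifies $M_A^{-1}(\Delta)$ with $W$.

By Section 3, $T_p(M_A)$ is nonzero only at the point where $z=0$ and $M_A=(\lambda/d)E$. This matrix is invertible, so $M_A$ is transverse to the strata of $\Delta$. Hence $W\cap U$ is the singular Milnor fibre. By (a), it is homotopy equivalent to a single sphere $S^{s-1}$.

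Write
$$M_AE^{-1}=H(Z,z)=Z+\frac{\lambda-\sum z_j^2}{d}\,I,\qquad \operatorname{tr}Z=0,$$
and use $(Z,z)$ as coordinates on $\mathbb C^s$. The space $VE^{-1}$ is closed under conjugate transposition. So the pairs with $Z$ Hermitian and $z$ real form a real form $\mathbb R^s\subset\mathbb C^s$, with $\operatorname{Re}Z=(Z+Z^*)/2$.

On $\mathbb R^s$, let $\varphi$ be the least eigenvalue of $H$. It is a concave function, being the minimum of the concave functions $w^*Hw$ over unit vectors $w$. Also $\varphi(0)>0$. Where $\varphi\ge0$, we have $|z|^2\le\lambda$ and $\operatorname{tr}H\le n\lambda/d$.

So $K=\{\varphi\ge0\}$ is a compact convex body with interior $\{\varphi>0\}$. Its boundary is $S$. Thus $S$ is an $(s-1)$-sphere, and it lies in $U$ for small $\lambda$.

For any complex $(Z,z)$ we have
$$\operatorname{Re}H(Z,z)=H(\operatorname{Re}Z,\operatorname{Re}z)+\frac{|\operatorname{Im}z|^2}{d}\,I .$$
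A matrix with positive definite Hermitian part is invertible, since $Hw=0$ implies $w^*(\operatorname{Re}H)w=0$. So the real part of a point of $W$ never lies in the interior of $K$.

Taking the real part and projecting radially onto $\partial K$ is therefore a retraction $W\cap U\to S$. The inclusion $S\to W\cap U\simeq S^{s-1}$ has a left inverse, so it has degree $\pm1$ and is a homotopy equivalence. By weighted homogeneity, $W\cap U\simeq W$, so the same holds for all of $W$.

Finally, the hyperplanes $\operatorname{tr}(BY)=0$ with $B$ invertible are all equivalent under linear symmetries of $\Delta$. So $t$ is a generic linear form, and for $r=0$ the fibre is the complex link of $\Delta$. ∎

This completes the proof of the theorem.

## 6. The equality fails in general

Goryunov ends [G] by conjecturing that $\mu_\Delta=\tau$ for every family with finite $\tau$ in his range of dimensions, which is $s\ge4$ for square matrices; see also [FZ, Conjecture 5.13]. Lemma 1 shows that this already fails when the pencil in Proposition 3 is replaced by a three-dimensional space. To my knowledge this observation is new. It is not used above.

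**Proposition 4.** *Let $P$ be a three-dimensional space of $3\times3$ matrices such that $q=\det|_P$ defines a smooth plane cubic. Let $M$ be the inclusion of $L=P^\perp\cong\mathbb C^6$ in the space of all $3\times3$ matrices. Then*
$$\mu_\Delta(M)=4\qquad\text{and}\qquad 5\le\tau(M)<\infty .$$

For example, take
$$P=\left\{\begin{pmatrix}2x&z&y\\z&2y&x\\y&x&2z\end{pmatrix}\right\},\qquad q=10xyz-2(x^3+y^3+z^3).$$

*Proof. Finiteness.* Suppose $T_Y(M)\ne0$ for some nonzero $Y\in L$. By Lemma 1 and Nakayama's lemma, there is a nonzero $B\in P$ with $YB$ and $BY$ scalar. If $\operatorname{rank}B\ge2$, this makes $\operatorname{adj}B$ a multiple of $Y$. Otherwise $\operatorname{adj}B=0$. In both cases $\operatorname{adj}B\in P^\perp$, which means $dq_B=0$. This contradicts smoothness. So the Tjurina module is supported at $0$, and $\tau(M)<\infty$.

*The lower bound.* By Lemma 1, $T_0(M)$ has three generators, the coordinates of $B\in P$. It has $8+8$ relations (2), whose coefficients are linear forms on $L$. Counting in degrees $0$ and $1$ gives
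$$\tau(M)\ge 3+(3\cdot6-16)=5 .$$

*The Milnor number.* For generic $A$, the critical scheme of $\det$ on $(A+L)\setminus\Delta$ is given by $Y\in A+L$ and $Y^{-1}\in P$. Inversion $B=Y^{-1}$ identifies it with the fibre over $\operatorname{tr}(A\,\cdot)|_P$ of the map
$$P\setminus\{q=0\}\to P^*,\qquad B\mapsto\operatorname{tr}(B^{-1}\,\cdot)|_P=dq_B/q(B).$$
This map is homogeneous of degree $-1$, so its generic fibres are in bijection with those of the induced map $\mathbb P^2\to\mathbb P^2$. That map is given by three quadrics with no common zero, so a generic fibre consists of four reduced points.

The four critical points scale with $A$, so they lie in $U$ once $A$ is scaled down. Hence $\mu_\Delta(M)=4$. ∎
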